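\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[height=22.5cm,width=15.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie{g}}
\newcommand{\h}{\lie{h}}
\newcommand{\p}{\lie{p}}
\newcommand{\s}{\lie{s}}
\newcommand{\so}{\lie{so}}
\newcommand{\su}{\lie{su}}
\newcommand{\liu}{\lie{u}}
\newcommand{\lisp}{\lie{sp}}
\newcommand{\spin}{\lie{spin}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
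\newcommand{\U}{\mathrm{U}}
\newcommand{\Or}{\mathrm{O}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{Tr}
\renewcommand{\arraystretch}{1.2}

\title[Spherical subalgebras in real rank 1]{A short classification of the
spherical algebraic subalgebras in real rank 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification of spherical algebraic subalgebras
of the simple Lie algebras of real rank $1$. It also yields some entries that are
missing from the tables of Knauss and Miebach for $\lisp(n,1)$ and
$\lie{f}_{4(-20)}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected simple Lie group of real rank $1$ and let $Q$ be a minimal
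parabolic subgroup. A subalgebra $\h\subset\g$ is \emph{spherical} if the
corresponding connected subgroup has an open orbit in $G/Q$.

Kimelfeld~\cite{Ki} characterized such subalgebras by the transitivity of a
compact group on a certain sphere; see also Kr\"otz and Schlichtkrull~\cite{KS}.
In~\cite{KM}, Knauss and Miebach turned this criterion into explicit tables. They
treat the four families of Lie algebras one at a time. For $\lisp(n,1)$ they
separate quaternionic, complex, three kinds of totally real, and several
low-dimensional subspaces of $\HH^{n-1}$, and for $\lie{f}_{4(-20)}$ they compute
normalizers as algebras of $8\times8$ matrices. The reductive spherical
subalgebras have been classified in arbitrary rank in~\cite{KKPS}.

The underlying problem is to find the subspaces of a root space whose normalizer
is transitive on their unit sphere. It also governs the cohomogeneity one actions
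on hyperbolic spaces. In that context it was solved over $\CC$ and $\OO$ by
Berndt, Br\"uck and Tamaru~\cite{BB,BT}, and over $\HH$ by D\'iaz-Ramos,
Dom\'inguez-V\'azquez and Rodr\'iguez-V\'azquez~\cite{DDR}. The latter proof uses
the topology of distributions on spheres, a factorization theorem, and separate
classifications in dimensions $3$ and $4$.

The purpose of this paper is to prove the whole classification by a short argument
that relies on none of these results.

\begin{theorem}
An algebraic subalgebra of a simple Lie algebra of real rank $1$ is spherical if
and only if it is conjugate to one of those listed in
Theorems~\ref{Thm:nonred}, \ref{Thm:red}, \ref{Thm:redF4} and~\ref{Thm:nonredF4}.
\end{theorem}

This is the main result of~\cite{KM}, with a necessary correction: the
non-reductive tables given there for $\lisp(n,1)$ and $\lie{f}_{4(-20)}$ are
incomplete, see Remarks~\ref{Rem:compare} and~\ref{Rem:compareF4}. (Our
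comparisons refer to the arXiv version.) Apart from general structure theory, the
only classification that we quote is the classical list of compact groups
transitive on spheres, which is also used in~\cite{KM} and~\cite{DDR}.

The paper is organized as follows. Section~2 proves the criteria for sphericity.
Section~3 reduces the classification to linear algebra. There, one dimension count
determines the non-compact parts of the reductive spherical subalgebras in all
four families. Section~4 treats the classical groups together. Its main point is
that every relevant subspace is spanned by \emph{real} vectors multiplied by $1$,
$i$, $j$ or $k$, and that the Gram matrix of these vectors can be read off from the
singular value decomposition of a $3\times3$ matrix. Section~5 deals with the
exceptional group. The matrix computations are replaced by the observation that
every $4$-plane in $\OO$ is Lagrangian for a suitable complex structure.

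Several ingredients are borrowed. The operators $J_z$ of Section~4 occur
in~\cite{BB,KM,DDR}. Both~\cite{KM} and~\cite{DDR} use the theory of transitive
groups to remove the factor $\Sp(1)$ in dimension at least $5$, and~\cite{KM} then
considers a commuting division algebra. Lemma~\ref{Lem:Witt} is Witt's extension
theorem; for Gram matrices in this setting compare~\cite[Section~5]{DDR}
and~\cite{Va}. The first part of the proof of Lemma~\ref{Lem:pH} rederives Wolf's
description of totally geodesic submanifolds~\cite{Wo}.

\section{Characterization of spherical subalgebras}

We may assume that $G$ is $\SO^\circ(n,1)$, $\SU(n,1)$ or $\Sp(n,1)$ with
$n\geq2$, or $F_{4(-20)}$, in which case we put $n=2$. Accordingly let
$\FF=\RR,\CC,\HH$ or $\OO$, and set $d=\dim_\RR\FF$ and $m=n-1$. We fix a Cartan
involution $\theta$ with decomposition $\g=\lie{k}\oplus\p$, and write $Q=MAN$ and
$\lie{n}=\g_\alpha\oplus\g_{2\alpha}$. On $\FF^m$ we have the Hermitian form
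$q(x,y)=\sum_a\bar x_ay_a$ and the inner product $\langle x,y\rangle=\re q(x,y)$.
For $\FF\neq\OO$ the unitary group of $q$ is denoted by $\U(m,\FF)$.

We use the standard models, see~\cite{BTV,Ha}. One identifies $\g_\alpha=\FF^m$
and $\g_{2\alpha}=\im\FF$ in such a way that, up to non-zero constant factors,
\begin{equation}\label{Eqn:brackets}
[x,y]=\im q(x,y),\qquad[z,\theta x]=xz\qquad(x,y\in\g_\alpha,\ z\in\g_{2\alpha}).
\end{equation}
For $\FF\neq\OO$, the group $M$ acts on $\FF^m$ as the group of all maps
$x\mapsto Txu^{-1}$ with $T\in\U(m,\FF)$ and $u\in\U(1,\FF)$, subject to having
determinant $1$ if $\FF=\RR$. The action of $K$ on $\p=\FF^n$ has the same form.
For $\FF=\OO$, the groups $K=\Spin(9)$ and $M=\Spin(7)$ act on $\p$ and
$\g_\alpha$ by their spin representations, $M$ acts on $\g_{2\alpha}$ through
$\SO(7)$, and the stabilizer of $1\in\g_\alpha$ in $M$ is $G_2=\Aut(\OO)$.

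Let $\h$ be an algebraic subalgebra of $\g$. If its unipotent radical is zero, we
call $\h$ reductive. By~\cite{Mo1} it is then conjugate to a $\theta$-stable
subalgebra $\lie{k}_H\oplus\p_H$. Otherwise, after conjugation, $\h$ lies in
$\lie{q}$ and its unipotent radical lies in $\lie{n}$ by~\cite{BoT}, and a Levi
factor lies in $\lie{m}\oplus\lie{a}$ by~\cite{Mo2}. This Levi factor is
algebraic, so it contains the elliptic and hyperbolic parts of its elements. Thus
\begin{equation}\label{Eqn:nonred}
\h=\lie{m}_H\oplus\lie{a}_H\oplus\lie{n}_H,\qquad
\lie{m}_H\subset\lie{m},\quad\lie{a}_H\subset\lie{a},\quad
0\neq\lie{n}_H\subset\lie{n}.
\end{equation}

Suppose that a Lie algebra $\s$ acts by skew-symmetric maps on a Euclidean space
$W\neq0$. We call $\s$ \emph{transitive} on $W$ if $\dim\s\cdot w=\dim W-1$ for
some, and hence every, $w\neq0$. For $\dim W=1$ this is no condition. For
$\dim W\geq2$ it means that the corresponding connected group is transitive on the
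unit sphere.

The next two propositions are Kimelfeld's criteria. The proof of the second
follows \cite[Lemma~3.2]{KS}.

\begin{proposition}\label{Prop:red}
A proper $\theta$-stable algebraic subalgebra $\h=\lie{k}_H\oplus\p_H$ is
spherical if and only if $\lie{k}_H$ is transitive on $W=\p_H^\perp\subset\p$.
\end{proposition}

\begin{proof}
We have $W\neq0$ because $\p$ generates $\g$. Scale $X=G/K$ to have curvature at
most $-1$, and regard $G/Q$ as its sphere at infinity $\partial X$. The orbit
$Y=H\cdot eK$ is a proper totally geodesic submanifold, so $\partial Y$ contains no
open subset of $\partial X$.

Let $b$ be a Busemann function of a point $\xi\in\partial X\setminus\partial Y$.
Along every unit speed geodesic of $Y$ we have $|b'|<1$ and, by Hessian comparison,
$b''\geq1-(b')^2$. Hence $b|_Y$ is strictly convex and tends to $+\infty$ along
every ray, so it has exactly one critical point. In other words, exactly one ray
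perpendicular to $Y$ ends at $\xi$. This identifies
$\partial X\setminus\partial Y$, as an $H$-set, with the unit normal bundle of $Y$.
Every $H$-orbit in it contains a unit vector $w\in W$ and has dimension
$\dim\p_H+\dim[\lie{k}_H,w]$. The claim follows since $\dim\partial X=\dim\p-1$.
\end{proof}

\begin{proposition}\label{Prop:nonred}
An algebraic subalgebra of the form~\eqref{Eqn:nonred} is spherical if and only if
either $\lie{n}_H=\lie{n}$, or
\[
\h=\lie{m}_H\oplus\lie{a}\oplus W^\perp\oplus\g_{2\alpha},
\]
where $\g_\alpha=W\oplus W^\perp$, $W\neq0$, and $\lie{m}_H$ is transitive on $W$.
Two such spherical subalgebras are $G$-conjugate only if they are $M$-conjugate.
\end{proposition}

\begin{proof}
The dense Bruhat cell of $G/Q$ is a copy of $N$, on which $N$ acts by left
translation and $MA$ by conjugation. So $\h$ is spherical if and only if $M_HA_H$
has an open orbit in $N_H\backslash N$. Assume $\lie{n}_H\neq\lie{n}$. Then
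$N_H\backslash N$ is connected and non-compact while $M_H$ is compact, so an open
orbit requires $\lie{a}_H=\lie{a}$. In this case $\lie{n}_H$ is graded, and its
orthogonal complement in $\lie{n}$ is $W\oplus W_2$ with $W\subset\g_\alpha$ and
$W_2\subset\g_{2\alpha}$. Here $W\neq0$ because $\g_\alpha$ generates $\lie{n}$.
The formula $\exp x\exp y=\exp(x+y+\frac12[x,y])$ shows that $\exp$ induces an
equivariant diffeomorphism $W\oplus W_2\to N_H\backslash N$. If $W_2\neq0$, the
invariant function $|w_2|/|w|^2$ is nowhere locally constant, and there is no open
orbit. If $W_2=0$, there is an open orbit precisely when $\lie{m}_H$ is transitive
on $W$, since $A$ acts on $W$ by the positive scalars.

Now let $\Ad(g)\h=\h'$. The nilpotent elements of $\h$ are those of $\lie{n}_H$,
so $\Ad(g)\lie{n}_H=\lie{n}_{H'}$. A non-trivial subgroup of $N$ fixes only the
point $eQ$ of $G/Q$. Hence $g\in Q$, say $g\in\mu AN$ with $\mu\in M$. As $AN$
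normalizes $\lie{n}_H$ and acts trivially on $\lie{q}/\lie{n}$, we get
$\Ad(\mu)\h=\h'$.
\end{proof}

\section{Strategy of the proof}

From now on $\lie{t}$ stands for a subalgebra of $\lisp(1)$, that is, for $0$,
$\liu(1)$ or $\lisp(1)$. The following list is due to Montgomery,
Samelson~\cite{MoS} and Borel~\cite{Bo}; see~\cite[\S18]{On}.

\begin{theorem}\label{Thm:spheres}
Up to conjugation by $\Or(k)$, the transitive subalgebras of $\so(k)$ are the
following, in their standard or spin representations.
\[
\begin{array}{|c|c|}\hline
\so(k)&k\geq1\\
\liu(l),\ \su(l)&k=2l,\ l\geq3\\
\lisp(l)\oplus\lie{t}&k=4l,\ l\geq1\\
\g_2,\ \spin(7),\ \spin(9)&k=7,\ 8,\ 16\text{ respectively}\\ \hline
\end{array}
\]
The only repetition is $\lisp(1)\oplus\lisp(1)=\so(4)$.
\end{theorem}

We record one feature of this list.
\begin{itemize}
\item[$(*)$] For $k\geq4$ every transitive subalgebra of $\so(k)$ has a transitive
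simple ideal. For $k=4$ it is one of the two simple ideals of $\so(4)$, and for
$k\geq5$ its dimension exceeds $3$.
\end{itemize}

\begin{corollary}\label{Cor:spheres}
Up to inner automorphisms, the transitive subalgebras of the algebras on the left
are those on the right.
\[
\begin{array}{|c|l|}\hline
\liu(l)&\liu(l);\quad\su(l)\ (l\geq2);\quad
\lisp(p),\ \lisp(p)\oplus\liu(1)\ (l=2p\geq4)\\
\lisp(l)\oplus\lisp(1)&\lisp(l)\oplus\lie{t};\quad\lie{t}\oplus\lisp(1)\ (l=1)\\
\spin(7)&\spin(7),\ \spin(6),\ \spin(5)\oplus\spin(2),\ \spin(5)\\
\so(3),\ \g_2,\ \spin(9)&\text{the algebra itself}\\ \hline
\end{array}
\]
\end{corollary}

\begin{proof}
The first row consists of the algebras of Theorem~\ref{Thm:spheres} that commute
with an orthogonal complex structure. For each of them, these complex structures
are the imaginary units of its commutant $\CC$ or $\HH$. Its normalizer in
$\Or(2l)$ permutes them transitively, by complex conjugation or by right
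multiplication with quaternions. So conjugacy under $\Or(2l)$ implies conjugacy
under $\U(l)$.

In the second row, $(*)$ settles the case $l=1$. For $l\geq2$ the transitive simple
ideal lies in $\lisp(l)$, and equals it because no entry of the list for $k=4l$ has
smaller dimension. The last row follows from dimensions as well.

A proper transitive subalgebra of $\spin(7)$ has an ideal $\su(4)\cong\so(6)$ or
$\lisp(2)\cong\so(5)$. The only non-trivial irreducible real representations of
these algebras in dimension at most $7$ are $\RR^6$ and $\RR^5$. The ideal is
therefore a standard $\spin(6)$ or $\spin(5)$, with centralizer $0$ or $\spin(2)$.
Conversely, $\spin(5)$ acts on $\RR^8$ as $\lisp(2)$ acts on $\HH^2$, so all four
algebras are transitive.
\end{proof}

Consider first the non-reductive case. For a subspace $W\subset\g_\alpha$ let
$\s_W\subset\so(W)$ be the image and $\lie{c}_W$ the kernel of the action of the
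normalizer $\mathcal{N}_{\lie{m}}(W)$ on $W$. Ideals of compact Lie algebras have
complementary ideals, so $\mathcal{N}_{\lie{m}}(W)\cong\s_W\oplus\lie{c}_W$. For
the same reason, a subalgebra $\lie{m}_H$ of this sum with image $\s\subset\s_W$ is
the direct sum of $\lie{b}=\lie{m}_H\cap\lie{c}_W$ and the graph of a homomorphism
$\varphi\colon\s\to\lie{c}_W$. Hence the spherical algebras in
Proposition~\ref{Prop:nonred} with $\lie{n}_H\neq\lie{n}$ are those of the form
\begin{equation}\label{Eqn:h}
\h(W,\s,\varphi,\lie{b})=\{\xi+\varphi(\xi):\xi\in\s\}\oplus\lie{b}\oplus\lie{a}
\oplus W^\perp\oplus\g_{2\alpha}.
\end{equation}
Here $\s\subset\s_W$ is transitive, while the subalgebra $\lie{b}\subset\lie{c}_W$
and the homomorphism $\varphi$ need only satisfy $[\varphi(\s),\lie{b}]=0$. As
in~\cite{KM}, $\varphi$ and $\lie{b}$ are free parameters of the classification.
It remains to find the subspaces $W$ for which $\s_W$ is transitive, together with
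$\s_W$ and $\lie{c}_W$.

Now let $\h=\lie{k}_H\oplus\p_H$ be reductive. By invariance of the Killing form,
the orthogonal complement of $[\p_H,\p_H]$ in $\lie{k}_H$ centralizes $\p_H$. So
the $\theta$-stable subalgebras with a given $\p_H$ are
\begin{equation}\label{Eqn:h0}
\h=\lie{b}\oplus\h_0,\qquad\h_0=[\p_H,\p_H]\oplus\p_H,
\end{equation}
where $\lie{b}$ is any subalgebra of the centralizer
$\mathcal{Z}_{\lie{k}}(\p_H)$. If $\p_H\neq0$, we may assume $\lie{a}\subset\p_H$.
Then $\h$ is graded by $\lie{a}$. Setting $\lie{m}_H=\h\cap\lie{m}$,
$V=\h\cap\g_\alpha$ and $Z=\h\cap\g_{2\alpha}$, we have
\begin{equation}\label{Eqn:graded}
\lie{k}_H=\lie{m}_H\oplus(1+\theta)(V\oplus Z),\qquad
\p_H=\lie{a}\oplus(1-\theta)(V\oplus Z).
\end{equation}

\begin{lemma}\label{Lem:pH}
Let $\h$ be a proper $\theta$-stable spherical algebraic subalgebra containing
$\lie{a}$, and put $E=\RR\oplus Z\subset\FF$. After conjugation by $M$, one of the
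following holds.
\begin{enumerate}[(i)]
\item $E=\FF$ and $V=\FF^k$ with $0\leq k<m$.
\item $(E,\FF)$ is $(\RR,\CC)$, $(\CC,\HH)$ or $(\HH,\OO)$, and $V=E^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{Eqn:brackets} we have $q(V,V)\subset E$ and $VE\subset V$. If $V=0$, put
$k=0$. Otherwise we may assume that $V$ contains $x=(1,0,\dots,0)$. Then
$\lambda\mu=q(x,(x\lambda)\mu)\in E$ for all $\lambda,\mu\in E$, so $E$ is a
subalgebra of $\FF$. Since $M$ induces all automorphisms of $\HH$ and of $\OO$, we
may assume that $E$ belongs to the standard chain
$\RR\subset\CC\subset\HH\subset\OO$. For $\FF=\OO$ the two inclusions above now
give $V=E$. For $\FF\neq\OO$ the Gram--Schmidt process gives a $q$-orthonormal
$E$-basis of $V$. In all cases we may thus assume $V=E^k$ with $k\leq m$. If
$E=\FF$, we are in case~(i).

Suppose that $e=\dim E<d$. Choose $z\neq0$ in the orthogonal complement of $Z$ in
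$\g_{2\alpha}$, which is $\lie{m}_H$-invariant of dimension $d-e$, and put
$w=z-\theta z\in\p_H^\perp$. Then $\dim[\lie{m}_H,w]\leq d-e-1$. From
Proposition~\ref{Prop:red} and~\eqref{Eqn:graded} we obtain
\[
(dm-ek)+(d-e)-1=\dim[\lie{k}_H,w]\leq(d-e-1)+(ek+e-1),
\]
that is, $dm<(2k+1)e$. This excludes $k=0$. Hence $E$ is a subalgebra and $d/e$ is
an integer, at least $2$. Now $(d/e)m\leq2k\leq2m$ forces $d=2e$ and $k=m$.
\end{proof}

\section{$G=\SO^\circ(n,1)$, $\SU(n,1)$ and $\Sp(n,1)$}

\subsection{Notation}

In this section $\FF\neq\OO$. We write $e_0=1,e_1,e_2,e_3$ for the standard basis of
$\HH$. For $c=(c_1,c_2,c_3)\in\RR^3$ consider the matrix
\[
\Gamma=(\Gamma_{st})_{0\leq s,t\leq3}=
\begin{pmatrix}
1&c_1&c_2&c_3\\c_1&1&c_3&c_2\\c_2&c_3&1&c_1\\c_3&c_2&c_1&1
\end{pmatrix}.
\]
Let $B\subset\FF$ be one of $\RR$, $\CC$, $\im\HH$, $\HH$, and let $\Gamma_B$ be the
principal submatrix of $\Gamma$ on the indices $s$ with $e_s\in B$. Let $l\geq1$ and
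put $r=l\cdot\rk\Gamma_B$. We call $(B,l,c)$ \emph{admissible} if $r\leq m$ and the
conditions in the following table hold.
\[
\begin{array}{|c|c|c|}\hline
B&\text{conditions}&\text{eigenvalues of }\Gamma_B\\ \hline
\RR&c=0&1\\
\CC&0<c_1\leq1,\ \ c_2=c_3=0&1\pm c_1\\
\im\HH&l=1,\ \ c_1=c_2=c_3\in[-\frac12,1]\setminus\{0\}&1+2c_1,\ 1-c_1,\ 1-c_1\\
\HH&c_1\geq c_2\geq|c_3|,\ \ c_2>0,&1+c_1\pm(c_2+c_3),\\
&c_1+c_2-c_3\leq1&1-c_1\pm(c_2-c_3)\\ \hline
\end{array}
\]
In this case $\Gamma_B$ is positive semidefinite. So there are real vectors
$u_{as}\in\RR^m$, indexed by $1\leq a\leq l$ and $e_s\in B$, such that
\begin{equation}\label{Eqn:Gram}
q(u_{as},u_{bt})=\delta_{ab}\Gamma_{st}.
\end{equation}
We define
\[
W(B,l,c)=\operatorname{span}_\RR\{u_{as}e_s\}\subset\FF^m.
\]
The vectors $u_{as}e_s$ form an orthonormal real basis of this space, and its
$\FF$-linear span has dimension $r$ over $\FF$.

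\subsection{Preliminaries}

For a real subspace $W\subset\FF^m$ define a linear map
$J=J^W\colon\im\FF\to\so(W)$ by letting $J_zx$ be the orthogonal projection of $xz$
to $W$. Since
\begin{equation}\label{Eqn:J}
\langle J_zx,y\rangle=\langle q(x,y),z\rangle\qquad(x,y\in W),
\end{equation}
knowing $J$ amounts to knowing the restriction of $\im q$ to $W$.

\begin{lemma}\label{Lem:Witt}
Two finite families in $\FF^m$ with the same Gram matrix with respect to $q$ differ
by an element of $\U(m,\FF)$. Given $u\in\U(1,\FF)$, an isometry $g\colon W\to W'$
between real subspaces has the form $x\mapsto Txu^{-1}$ with $T\in\U(m,\FF)$ if and
only if
\begin{equation}\label{Eqn:equiv}
gJ^W_zg^{-1}=J^{W'}_{uzu^{-1}}\qquad\text{for all }z\in\im\FF.
\end{equation}
\end{lemma}

\begin{proof}
If $(x_a)$ and $(y_a)$ have the same Gram matrix, then
$\sum x_a\lambda_a\mapsto\sum y_a\lambda_a$ preserves $q$ and is therefore well
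defined. Extend it using orthonormal bases of the orthogonal complements.
By~\eqref{Eqn:J}, condition~\eqref{Eqn:equiv} says that
$q(gx,gy)=uq(x,y)u^{-1}$, that is, that $x\mapsto g(x)u$ preserves $q$. So the
second statement follows from the first.
\end{proof}

In particular the image of $J$ is invariant under $\s_W$. Moreover, for $\FF=\HH$ we
can compose $J$ with any rotation of $\im\HH$ by moving $W$ within its $M$-orbit.

\begin{lemma}\label{Lem:division}
Suppose that $\s_W$ is transitive and $\dim W\neq3$. Then the image $P$ of $J$ lies
in a division algebra $D\subset\End_\RR(W)$ which contains the scalars and is stable
under transposition.
\end{lemma}

\begin{proof}
For $\dim W\leq2$ take $D=\RR\oplus\so(W)$. For $\dim W\geq4$ let $\s_0$ be a
transitive simple ideal of $\s_W$ as in $(*)$. If $[\s_0,P]=0$, take for $D$ the
commutant of $\s_0$, which is a division algebra by Schur's lemma. Otherwise $\s_0$
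embeds into $\so(P)$. As $\dim P\leq3$, it follows that $\dim\s_0=3$ and
$P=[\s_0,P]$. By $(*)$, $\s_0$ is then an ideal of $\so(W)=\so(4)$. Hence
$P\subset\s_0$, and we take $D=\RR\oplus\s_0\cong\HH$.
\end{proof}

A symmetric element of $D$ has a real eigenvalue and is thus a scalar. Consequently
the non-zero skew-symmetric elements of $D$ have negative scalar squares, and
transposition is the usual conjugation of $D\cong\RR$, $\CC$ or $\HH$. So $W$ is
isometric to some $D^l$, with $D$ acting by right multiplication.

\begin{proposition}\label{Prop:normal}
Let $0\neq W\subset\FF^m$ be a real subspace. Then $\s_W$ is transitive if and only
if $W$ is $M$-conjugate to $W(B,l,c)$ for an admissible triple $(B,l,c)$. This
triple is unique, and
\[
\begin{array}{|c|c|c|}\hline
B&\s_W&\lie{c}_W\\ \hline
\RR&\so(l)&\liu(m-r,\FF)\oplus[\lisp(1)]\\
\CC&\liu(l)&\liu(m-r,\FF)\oplus[\liu(1)]\\
\im\HH&\so(3)&\lisp(m-r)\\
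\HH&\lisp(l)\oplus\lie{t}_c&\lisp(m-r)\\ \hline
\end{array}
\]
The summands in square brackets occur only for $\FF=\HH$. The algebra $\lie{t}_c$ is
$0$, $\liu(1)$ or $\lisp(1)$ according to whether $c_1,c_2,|c_3|$ take three, two or
one distinct values.
\end{proposition}

\begin{proof}
Let $f\colon B^l\to W$ be an isometry and let $(v_a)$ be the standard basis of
$\FF^l\supset B^l$. We claim that the vectors $u_{as}=f(v_ae_s)\bar e_s$
satisfy~\eqref{Eqn:Gram} if and only if
\begin{equation}\label{Eqn:scaled}
f^{-1}J^W_{e_s}f=c_sJ^{B^l}_{e_s}\qquad\text{for all }e_s\in\im\FF.
\end{equation}
Indeed, let $C$ be the real linear map with $C1=1$ and $Ce_s=c_se_s$ for $s\geq1$.
By~\eqref{Eqn:J}, condition~\eqref{Eqn:scaled} means $q(fx,fy)=Cq(x,y)$. For
$x=v_ae_s$ and $y=v_be_t$ the left side is $\bar e_s\,q(u_{as},u_{bt})\,e_t$, and the
right side is $\delta_{ab}\Gamma_{st}\,\bar e_se_t$. This proves the claim. In
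particular $W(B,l,c)$ satisfies~\eqref{Eqn:scaled}.

\emph{Normal form.} Suppose that $\s_W$ is transitive. We first
achieve~\eqref{Eqn:scaled}. If $J=0$, take $B=\RR$. Let $J\neq0$.

If $\dim W=3$, then $\s_W=\so(3)$ acts irreducibly on $\so(W)$. The equivariant map
$J$ is therefore bijective, and a multiple of an isometry. Identify $W$
isometrically with $\im\HH$. The map $J^{\im\HH}$ is given by the cross product and
is a multiple of an isometry too. Hence $J=c_1J^{\im\HH}\circ\rho$ with
$\rho\in\SO(3)$ and $c_1\neq0$. Moving $W$ removes $\rho$ and
gives~\eqref{Eqn:scaled} with $B=\im\HH$ and $c_1=c_2=c_3$.

If $\dim W\neq3$, Lemma~\ref{Lem:division} applies. When $\rk J=1$, we may assume
that $\ker J$ is orthogonal to $e_1$. Then $J_{e_1}$ is a positive multiple of an
orthogonal complex structure, which is~\eqref{Eqn:scaled} with $B=\CC$. When
$\rk J\geq2$, we have $D\cong\HH$. So $W\cong\HH^l$ and $J_zx=x\,\psi(z)$ for a linear
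map $\psi\colon\im\HH\to\im\HH$. We may multiply $\psi$ by a rotation on the right by
moving $W$, and on the left by changing the isomorphism $D\cong\HH$. By the singular
value decomposition we can thus make $\psi$ diagonal, with entries
$c_1\geq c_2\geq|c_3|$ and $c_2>0$. This is~\eqref{Eqn:scaled} with $B=\HH$.

In every case we have found vectors in $\FF^m$ that satisfy~\eqref{Eqn:Gram}. Their
Gram matrix is positive semidefinite of rank at most $m$. In view of the eigenvalues
of $\Gamma_B$, this gives the remaining conditions for admissibility. By
Lemma~\ref{Lem:Witt}, an element of $\U(m,\FF)$ maps $W$ to $W(B,l,c)$. For $\FF=\RR$
we correct its determinant by a reflection preserving $W$.

\emph{Uniqueness.} The numbers $\dim W$ and $\rk J$ determine $B$ and $l$. The
$|c_s|$ are the singular values of $J$, up to a factor depending on $(B,l)$. The
form $\tr(J_xJ_yJ_z)$ on $\im\HH$ is alternating, hence unchanged by rotations. For
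$B=\im\HH$ and $B=\HH$ its value at $(e_1,e_2,e_3)$ is a fixed non-zero multiple of
$c_1c_2c_3$, which determines the remaining sign.

\emph{Normalizers.} Let $W=W(B,l,c)$, identified with $B^l$ by $f$. By
Lemma~\ref{Lem:Witt}, the group of pairs $(T,u)$ preserving $W$ maps onto the group
of pairs $(g,u)\in\Or(W)\times\U(1,\FF)$ satisfying~\eqref{Eqn:equiv}, with kernel
$\U(m-r,\FF)$. For $\FF\neq\HH$ the scalar $u$ is redundant and we set $u=1$. We read
off the identity component of the second group from~\eqref{Eqn:scaled}. For $B=\RR$
there is no condition. For $B=\CC$ the conditions are $g\in\U(l)$ and $u\in\CC$. For
$B=\im\HH$ the condition is $g=\Ad(u)$.

For $B=\HH$ the image of $J$ generates the algebra of right multiplications. So $g$
normalizes this algebra, whence $gx=Sxv^{-1}$ with $S\in\Sp(l)$ and $v\in\Sp(1)$.
Then~\eqref{Eqn:equiv} reads $\Ad(v)C=C\Ad(u)$. Infinitesimally this is
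$\xi C=C\eta$ with $\xi,\eta\in\so(3)$, or
\[
c_t\xi_{st}=c_s\eta_{st},\qquad c_s\xi_{st}=c_t\eta_{st}\qquad(1\leq s<t\leq3).
\]
Here $c_s>0$. The solutions for a pair $(s,t)$ are zero if $c_s\neq|c_t|$, and form
the line $\eta_{st}=(c_t/c_s)\xi_{st}$ otherwise. So $\xi$ determines $\eta$, and
$\xi$ ranges over a subalgebra $\lie{t}_c$ of dimension $0$, $1$ or $3$ as stated.
This proves the table, in which every $\s_W$ is transitive.
\end{proof}

\subsection{Non-reductive spherical subalgebras}

Inserting these normal forms into~\eqref{Eqn:h} gives the first list.

\begin{theorem}\label{Thm:nonred}
A non-reductive algebraic subalgebra of $\so(n,1)$, $\su(n,1)$ or $\lisp(n,1)$,
$n\geq2$, is spherical if and only if it is $G$-conjugate either to
$\lie{l}_H\oplus\lie{n}$ with $\lie{l}_H\subset\lie{m}\oplus\lie{a}$, or to an
algebra $\h(W,\s,\varphi,\lie{b})$ as follows. The subspace is $W=W(B,l,c)$ for an
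admissible triple, with $l\leq n-2$ if $\FF=\RR$. The algebra $\lie{c}_W$ is given in
Proposition~\ref{Prop:normal}, and $\s$ is taken from this table.
\[
\begin{array}{|c|c|c|}\hline
B&\s&\\ \hline
\RR&\so(l)&\\
&\liu(p),\ \su(p)&l=2p,\ p\geq3\\
&\lisp(p)\oplus\lie{t}&l=4p,\ \ \lie{t}\neq\lisp(1)\text{ if }p=1\\
&\g_2,\ \spin(7),\ \spin(9)&l=7,\ 8,\ 16\text{ respectively}\\ \hline
\CC&\liu(l)&\\
&\su(l)&l\geq2\\
&\lisp(p),\ \lisp(p)\oplus\liu(1)&l=2p,\ p\geq2\\ \hline
\im\HH&\so(3)&\\ \hline
\HH&\lisp(l)\oplus\lie{t}&\lie{t}\subset\lie{t}_c\\
&\lie{t}\oplus\lie{t}_c&l=1,\ \ \lie{t}_c=\lisp(1),\ \ \lie{t}\neq\lisp(1)\\ \hline
\end{array}
\]
The conjugacy class of $\h$ determines $(B,l,c)$ and the entry $\s$, and it
determines $\lie{m}_H$ up to conjugation by $\mathcal{N}_M(W)$.
\end{theorem}

\begin{proof}
The subspaces $W$ are given by Proposition~\ref{Prop:normal}; the restriction for
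$\FF=\RR$ expresses $\lie{n}_H\neq0$. For $B=\RR$ the group $\mathcal{N}_M(W)$
induces all of $\Or(W)$, so the algebras $\s$ are those of
Theorem~\ref{Thm:spheres}. In the other cases they are given by
Corollary~\ref{Cor:spheres}. The last assertion follows from the uniqueness
statements in Propositions~\ref{Prop:nonred} and~\ref{Prop:normal}.
\end{proof}

\begin{rem}\label{Rem:compare}
For $\FF=\HH$ the admissible triples reproduce the moduli space
of~\cite[Theorem~A]{DDR}. The subspaces listed in~\cite{KM} correspond to ours as
follows.
\[
\begin{array}{|c|c|cc|c|ccc|}\hline
W&W_{\RR,l}&W_{\CC,l}&W_{\RR,2l,r},\ W_{\RR,2l,t,\CC}&W_{\RR,3,1}&W_{\HH,l}&
W_{\CC,2l,t}&W_{\RR,4l,z}\\ \hline
B&\RR&\CC&\CC&\im\HH&\HH&\HH&\HH\\
\rk\Gamma_B&1&1&2&1&1&2&4\\ \hline
\end{array}
\]
Thus the non-reductive table for $\lisp(n,1)$ in~\cite{KM} omits $B=\im\HH$ with
$c_1\neq1$, and $B=\HH$ with $\rk\Gamma=3$. For $B=\HH$ with $\rk\Gamma=4$ it
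contains only $\s=\lisp(l)$, although $\lie{t}_c$ may be non-zero. The smallest
missing example lies in $\lisp(3,1)$. It is given by
$W=\RR u_1e_1\oplus\RR u_2e_2\oplus\RR u_3e_3\subset\HH^2$, where
$u_1,u_2,u_3\in\RR^2$ are unit vectors with sum zero.
\end{rem}

\subsection{Reductive spherical subalgebras}

We use the convention $\so(0,1)=\su(0,1)=0$.

\begin{theorem}\label{Thm:red}
A proper reductive algebraic subalgebra of $\g=\so(n,1)$, $\su(n,1)$ or
$\lisp(n,1)$, $n\geq2$, is spherical if and only if it is $G$-conjugate to one of the
following. The transitive algebras $\s$ are listed in Theorem~\ref{Thm:spheres} and
Corollary~\ref{Cor:spheres}.
\[
\begin{array}{|c|c|c|}\hline
\g&\h&\\ \hline
\so(n,1)&\s\oplus\so(n-l,1)&1\leq l\leq n,\ \ \s\subset\so(l)\text{ transitive}\\
\hline
\su(n,1)&\s\oplus\su(n-l,1)&1\leq l\leq n,\ \ \s\subset\liu(l)\text{ transitive}\\
&\su(n-1,1),\quad\so(n,1)&\\ \hline
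\lisp(n,1)&\lisp(l)\oplus\lisp(n-l,1)&2\leq l<n\\
&\lisp(n)\oplus\lie{t},\quad\lie{t}\oplus\lisp(n-1,1)&\lie{t}\subset\lisp(1)\\
&\su(n,1),\quad\liu(n,1)&\\ \hline
\end{array}
\]
\end{theorem}

\begin{proof}
We apply Proposition~\ref{Prop:red} with $W=\p_H^\perp$. If $\p_H=0$, the condition is
that $\h$ be a transitive subalgebra of $\lie{k}=\so(n)$, $\liu(n)$ or
$\lisp(n)\oplus\lisp(1)$. This gives the compact entries. Otherwise write
$\h=\lie{b}\oplus\h_0$ as in~\eqref{Eqn:h0} and use Lemma~\ref{Lem:pH}.

In case~(i), $\h_0$ is the standard $\so(n-l,1)$, $\su(n-l,1)$ or $\lisp(n-l,1)$, and
$W=\FF^l$ with $1\leq l<n$. The centralizer $\mathcal{Z}_{\lie{k}}(\p_H)$ acts
faithfully on $W$ as $\liu(l,\FF)$, and $\h_0\cap\lie{k}$ acts on $W$ through the
right multiplications by $\im\FF$. So $\h$ is spherical if and only if
$\lie{b}+\im\FF$ is transitive on $\FF^l$. For $l=1$ this always holds. For $l\geq2$
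it holds if and only if $\lie{b}$ is transitive. Indeed, if $\FF\neq\RR$, the simple
ideal provided by $(*)$ is different from $\im\FF$ and hence lies in $\lie{b}$.

In case~(ii), either $\h_0=\so(n,1)$, $W=\RR^ne_1$ and
$\mathcal{Z}_{\lie{k}}(\p_H)=0$, or $\h_0=\su(n,1)$, $W=\CC^ne_2$ and
$\mathcal{Z}_{\lie{k}}(\p_H)=\liu(1)$. The subalgebra $\so(n)$, respectively
$\su(n)$, of $\h_0$ is already transitive on $W$, so every $\lie{b}$ is allowed.
\end{proof}

\section{The exceptional group $G=F_{4(-20)}$}

We need the following standard facts about $M=\Spin(7)$, see~\cite{Ha}. It is
transitive on orthonormal triples in $\OO$. The pointwise stabilizers of $\{1\}$,
$\{1,e_1\}$ and $\{1,e_1,e_2\}$ are
\[
G_2\supset\SU(3)\supset\Sp(1).
\]
Here $\SU(3)$ acts on $\CC^\perp\cong\CC^3$ in the usual way. The group $\Sp(1)$ fixes
$\HH$ pointwise and is simply transitive on the unit sphere of $\HH^\perp$.

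\subsection{Reductive spherical subalgebras}

Lemma~\ref{Lem:pH} leaves two non-compact candidates for $\h_0$, and both occur.

\begin{theorem}\label{Thm:redF4}
A proper reductive algebraic subalgebra of $\lie{f}_{4(-20)}$ is spherical if and only
if it is $G$-conjugate to one of
\[
\so(9),\qquad\so(8,1),\qquad\lisp(2,1)\oplus\lie{t}\quad(\lie{t}\subset\lisp(1)).
\]
\end{theorem}

\begin{proof}
If $\p_H=0$, then $\h$ is spherical exactly when $\h=\lie{k}$, by
Proposition~\ref{Prop:red} and Corollary~\ref{Cor:spheres}. Otherwise we may assume
that $(V,Z)$ is $(0,\im\OO)$ or $(\HH,\im\HH)$. Let $\mu\in M$ be the non-trivial
central element in the first case. In the second case let $\mu\in G_2$ be the
automorphism that equals $1$ on $\HH$ and $-1$ on $\HH^\perp$. Then $\Ad(\mu)$ is an
involution with eigenspaces $\p_H$ and $W=\p_H^\perp$ in $\p$. In particular both
cases are realized by the subalgebra $\g^\mu=\lie{k}^\mu\oplus\p_H$.

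The reductive algebra $\h_0$ has real rank $1$ and is generated by
$\p_H\neq\lie{a}$, so it is simple. Its root multiplicities, $7$ in the first case and
$(4,3)$ in the second, identify it as $\so(8,1)$ or $\lisp(2,1)$. The centralizer
$\mathcal{Z}_{\lie{k}}(\p_H)$ is the annihilator of $V\oplus Z$ in $\lie{m}$, which is
$0$ or $\lisp(1)$ respectively. By~\eqref{Eqn:h0} it only remains to show that $\h_0$
is spherical.

For $0\neq w\in W$ we have $[\lie{k},w]=\p\cap w^\perp$. Taking $(-1)$-eigenspaces of
$\Ad(\mu)$ shows that $\lie{k}^\mu$ is transitive on $W$. By~\eqref{Eqn:h0},
$\lie{k}^\mu$ is the sum of the ideal $\h_0\cap\lie{k}$ and an ideal of dimension at
most $3$. Since $\dim W=8$, it follows from $(*)$ that $\h_0\cap\lie{k}$ is transitive
on $W$.
\end{proof}

\subsection{Non-reductive spherical subalgebras}

Fix a unit vector $e_4\in\HH^\perp$ and put
\[
W_3=\RR\oplus\RR e_1\oplus\RR e_2,\qquad
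W_{4,\tau}=W_3\oplus\RR(e_3\cos\tau+e_4\sin\tau)\quad(0\leq\tau\leq\tfrac\pi2).
\]

\begin{lemma}\label{Lem:Lagrange}
If $W\subset\OO$ has dimension $4$, every element of $\SO(W)$ is induced by an element
of $M$.
\end{lemma}

\begin{proof}
Each $z\in\im\OO$ defines the skew-symmetric form $\langle xz,y\rangle$ on $W$. Since
$\dim\im\OO=7>6=\dim\Lambda^2W^*$, this form vanishes for some unit vector $z$. Right
multiplication by $z$ is then an orthogonal complex structure on $\OO$, and
$\OO=W\oplus Wz$ is an orthogonal sum. Hence every element of $\SO(W)$ extends complex
linearly to an element of the corresponding group $\SU(4)$. The stabilizer $\Spin(6)$
of $z\in\g_{2\alpha}$ in $M$ commutes with this complex structure
by~\eqref{Eqn:brackets}. Being simple of dimension $15$, it equals $\SU(4)$.
\end{proof}

\begin{theorem}\label{Thm:nonredF4}
A non-reductive algebraic subalgebra of $\lie{f}_{4(-20)}$ is spherical if and only if
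it is $G$-conjugate either to $\lie{l}_H\oplus\lie{n}$ with
$\lie{l}_H\subset\lie{m}\oplus\lie{a}$, or to an algebra $\h(W,\s,\varphi,\lie{b})$
from the following table.
\[
\begin{array}{|c|c|c|c|}\hline
W&\s_W&\lie{c}_W&\s\\ \hline
\RR&0&\g_2&0\\
\CC&\so(2)&\su(3)&\so(2)\\
W_3&\so(3)&\lisp(1)&\so(3)\\
W_{4,0}=\HH&\so(4)&\lisp(1)&\lisp(1)\oplus\lie{t},\ \ \lie{t}\oplus\lisp(1)\\
W_{4,\tau},\ \tau>0&\so(4)&0&\lisp(1)\oplus\lie{t},\ \ \lie{t}\oplus\lisp(1)\\
\CC^\perp&\liu(3)&0&\liu(3),\ \su(3)\\
\im\OO&\g_2&0&\g_2\\
\OO&\spin(7)&0&\spin(7),\ \spin(6),\ \spin(5)\oplus\spin(2),\ \spin(5)\\ \hline
\end{array}
\]
The conjugacy class of $\h$ determines the subspace $W$ in the table, and it
determines $\lie{m}_H$ up to conjugation by $\mathcal{N}_M(W)$.
\end{theorem}

\begin{proof}
Since $M$ is transitive on orthonormal triples, a non-zero subspace $W$ of dimension
at most $3$ is conjugate to $\RR$, $\CC$ or $W_3$, and its normalizer induces all of
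$\Or(W)$. This gives the first three rows.

A subspace of dimension $4$ can be moved so as to contain $W_3$, and then by $\Sp(1)$
to some $W_{4,\tau}$. Its pointwise stabilizer is $\Sp(1)$ for $\tau=0$ and is trivial
otherwise. Lemma~\ref{Lem:Lagrange} gives $\s_W=\so(4)$. It also shows that an element
of $M$ mapping $W_{4,\tau}$ to $W_{4,\tau'}$ can be chosen to fix $W_3$ pointwise.
Such an element fixes $e_3$, so $\tau=\tau'$.

By passing to orthogonal complements, a subspace of dimension at least $5$ is conjugate
to $W_3^\perp$, $\CC^\perp$, $\im\OO$ or $\OO$. Its pointwise stabilizer is trivial,
because it is conjugate to a subgroup of $\Sp(1)$ whose fixed space is larger than
$\HH$. The normalizer of $W_3$ normalizes $\Sp(1)$, so it preserves $\HH$ and the line
$\HH\cap W_3^\perp$. It is therefore not transitive on $W_3^\perp$. The normalizer of
$\CC^\perp$ is that of $\CC$ and has Lie algebra $\su(3)\oplus\so(2)$. It acts
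faithfully on $\CC^\perp$, hence as $\liu(3)$. The normalizers of $\im\OO$ and $\OO$
have Lie algebras $\g_2$ and $\spin(7)$.

The last column comes from Corollary~\ref{Cor:spheres}. Now apply
Proposition~\ref{Prop:nonred} and~\eqref{Eqn:h}.
\end{proof}

\begin{rem}\label{Rem:compareF4}
For $W=\OO$, that is, for $\lie{n}_H=\g_{2\alpha}$, the table in~\cite{KM} contains
only $\s=\spin(7)$. The algebras $\s\oplus\lie{a}\oplus\g_{2\alpha}$ with
$\s=\spin(6)$, $\spin(5)\oplus\spin(2)$ and $\spin(5)$ have to be added, since
$\Spin(5)=\Sp(2)$ is already transitive on $S^7$.
\end{rem}

\end{document}
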